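\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\Nopt}{N_{\mathrm{opt}}}
\newcommand{\Ngrid}{N_{\mathrm{grid}}}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{A Short Proof of the Capacity of\\ Tessellated Distributed Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
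\maketitle

\begin{abstract}
Suppose that $N$ servers must deliver $K$ linear combinations of $L$ subfunctions to $K$ users, where each server computes at most $\Gamma$ subfunctions, reaches at most $\Delta$ users, and transmits $T$ times. The main theorem of Khalesi and Elia bounds the least $N$ over schemes with disjoint supports, and determines it in three regimes. We prove this theorem in about a page, by summing elementary inequalities over the tiles of a scheme. In particular, the hardest step of the original proof, that at least $\lceil K/\Delta\rceil\lceil L/\Gamma\rceil$ tiles are needed, follows from $(\Delta-a)(\Gamma-b)\ge0$ for an $a\times b$ tile. The exact values rely, as in the original proof, on each server working on a single tile, and we show that they are false without this rule. We also give a short proof of the companion Marchenko--Pastur formula for lossy computing, under the conditions used in its original proof, with a converse that allows tiles of unequal sizes.
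\end{abstract}

\section{Introduction}
A distributed computing system is limited by how much each server can compute and by how many users it can reach. Khalesi and Elia~\cite{KE} quantified these limits by viewing a computing scheme as a tessellation of the matrix of demands. Our purpose is to give short, self-contained proofs of their results.

\subsection{Multi-User Linearly-Decomposable Distributed Computing}
In the setting of~\cite{KE}, user $k\in[K]$ wants $\sum_{\ell}\F(k,\ell)W_\ell$, where $W_1,\dots,W_L$ are the real outputs of $L$ subfunctions. Each of $N$ servers evaluates at most $\Gamma\le L$ subfunctions and sends $T$ linear combinations of the results, called \emph{shots}, to at most $\Delta\le K$ users in total. The users decode linearly. We write
\[
\gamma=\frac{\Gamma}{L},\qquad \delta=\frac{\Delta}{K},\qquad \zeta=\frac{\Delta}{L},\qquad \kappa=\frac KL,\qquad R=\frac KN .
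\]
The \emph{capacity} $C$ is the largest rate $R$ at which recovery is exact.

\subsection{Connection to Sparse Matrix Factorization, and Related Works}
Designing a scheme amounts to writing $\F$, exactly or approximately, as a product $\D\E$ of sparse matrices. When the rank-one terms of the product have pairwise equal or disjoint supports, the problem splits into one low-rank problem per support, or \emph{tile}. This observation is due to Le, Riccietti and Gribonval~\cite{LRG}. Building on it, the work in~\cite{KE} proposed a grid of tiles and gave a lossless and a lossy converse. The first uses eight lemmas, horizontal and vertical sub-tiles, and a two-dimensional pigeonhole argument. The second uses an exchange argument to show that optimal tiles cover $\F$, and then optimizes over their ranks and dimensions.

More recently, Namboodiri, Peter, Malak and Elia~\cite{NPME} dropped disjointness, and obtained a better scheme and a degrees-of-freedom converse for the total number of transmissions. The work in~\cite{KTME} extended the tessellated scheme to tensors. These address different problems, and we know of no other proof of the theorems of~\cite{KE}.

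The difficulty in counting tiles is that their rows and columns need not be consecutive. Clearly each row meets at least $\ce{L/\Gamma}$ tiles and each column at least $\ce{K/\Delta}$, but such counts cannot simply be multiplied. Indeed, for $k\ge2$ there are partitions into only $4(k-1)$ tiles in which every row and column meets at least $k$ of them~\cite{BLLW,Holzman}.

\subsection{Summary of Our Contributions}
\paragraph{The lossless case}
We prove every part of~\cite[Theorem~1]{KE}, including the gap of $8$ from~\cite[Corollary~2]{KE}. The grid and the area bound are those of~\cite{KE}. The new steps are the two counts \eqref{eq:tiles} and \eqref{eq:weight} that give exact optimality. The first replaces the pigeonhole argument by one displayed line. The second also settles cases of the theorem in which the area bound is not tight. Both are in the tradition of weighting proofs for tilings~\cite{Wagon}.

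\paragraph{The lossy case}
We replace the exchange argument and the optimizations behind~\cite[Theorem~2]{KE} by one monotonicity lemma. Its ingredients are classical: a price per unit of rank as in reverse water-filling~\cite{CT}, the Jensen argument behind Peierls' inequality~\cite{Carlen}, and an averaging step as in Han's inequality~\cite{CT}.

\paragraph{The hypotheses}
The proofs in~\cite{KE} use some conditions that their theorem statements do not list. We state these explicitly (Remarks~\ref{rem:lossless} and~\ref{rem:lossy}), and show by examples that the optimality claims fail without them.

\subsection{Paper Organization and Notations}
Section~\ref{sec:form} fixes the model. Sections~\ref{sec:lossless} and~\ref{sec:lossy} state the lossless and lossy results, and Section~\ref{sec:disc} concludes. Appendices~\ref{app:scheme} and~\ref{app:converse} contain the entire proof of the main theorem, and Appendix~\ref{app:lossy} treats the lossy case.

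\emph{Notations}: We write $[n]=\{1,\dots,n\}$, and $\md(a,b)$ for the remainder of $a$ modulo $b$. The singular values of $\A$ are $\sigma_1(\A)\ge\sigma_2(\A)\ge\cdots$, and $\|\A\|$ is its Frobenius norm. Numbered references to~\cite{KE} follow the arXiv version.

\section{Problem Formulation}\label{sec:form}
A \emph{scheme} consists of matrices $\D\in\mathbb{R}^{K\times NT}$ and $\E\in\mathbb{R}^{NT\times L}$, with a support constraint for each shot $i\in[NT]$. This constraint is a \emph{rectangle} $\mathcal R_i\times\mathcal C_i\subseteq[K]\times[L]$ such that $\D(:,i)$ vanishes outside $\mathcal R_i$ and $\E(i,:)$ vanishes outside $\mathcal C_i$. The sets $\mathcal R_i,\mathcal C_i$ are arbitrary subsets, and are empty for an unused shot. Each server owns $T$ shots, and taking unions over these shots we require
\[
\Big|\bigcup\nolimits_i\mathcal R_i\Big|\le\Delta,\qquad \Big|\bigcup\nolimits_i\mathcal C_i\Big|\le\Gamma .
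\]
With $\mathbf w=[W_1,\dots,W_L]^\intercal$, the users obtain $\D\E\mathbf w$. The scheme is \emph{lossless} if $\D\E=\F$. When $\F$ is random, and $\mathbf w$ is independent of $\F$ with $\Ex\,\mathbf w\mathbf w^\intercal=\mathbf I$, the average error is
\[
\epsilon=\frac{\Ex\|(\D\E-\F)\mathbf w\|^2}{KL}=\frac{\Ex\|\D\E-\F\|^2}{KL}.
\]
We will not need the standing assumption $NT\ge\max(K,L)$ of~\cite{KE}.

\section{Lossless Distributed Computing of Linearly-Decomposable Functions}\label{sec:lossless}
As in~\cite{KE}, we assume in this section that every submatrix of $\F$ has full rank. Let $\Nopt$ be the least number of servers in a lossless scheme that has disjoint supports and obeys the single-tile rule (Definition~\ref{def:disjoint} below), so that $C=K/\Nopt$. Put
\begin{align}
\Ngrid={}&\ce{\frac{\min(\Delta,\Gamma)}{T}}\fl{\frac K\Delta}\fl{\frac L\Gamma}
+\ce{\frac{\min(\md(K,\Delta),\Gamma)}{T}}\fl{\frac L\Gamma}\nonumber\\
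&+\ce{\frac{\min(\md(L,\Gamma),\Delta)}{T}}\fl{\frac K\Delta}
+\ce{\frac{\min(\md(K,\Delta),\md(L,\Gamma))}{T}}.\label{eq:grid}
\end{align}

\begin{Theorem}[{\cite[Theorem~1 and Corollary~2]{KE}}]\label{thm:main}
The following hold.
\begin{enumerate}
\item[(a)] $\Ngrid\ge\Nopt\ge \dfrac{KL}{T\max(\Delta,\Gamma)}$.
\item[(b)] $\Nopt=\Ngrid$ in each of these cases:
\begin{enumerate}
\item[(i)] $T\ge\min(\Delta,\Gamma)$;
\item[(ii)] $\Delta\ge\Gamma$, $\Delta\mid K$ and $T\mid\Gamma$;
\item[(iii)] $\Gamma\ge\Delta$, $\Gamma\mid L$ and $T\mid\Delta$.
\end{enumerate}
\item[(c)] In all cases, $\Ngrid<8\Nopt$.
\item[(d)] If $\Delta\mid K$ and $\Gamma\mid L$, then
\[
C=\begin{cases}T\max(\zeta,\gamma),&\text{if } T\mid L\min(\zeta,\gamma),\\ L\zeta\gamma,&\text{if } T>L\min(\zeta,\gamma).\end{cases}
\]
\end{enumerate}
Parts (a), (c) and (d) remain true if the single-tile rule is dropped.
\end{Theorem}
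\begin{proof}
The scheme is in Appendix~\ref{app:scheme} and the converse is in Appendix~\ref{app:converse}.
\end{proof}

\begin{Definition}\label{def:disjoint}
A scheme has \emph{disjoint supports} if the rectangles of any two shots are equal or disjoint. Its distinct nonempty rectangles are then its \emph{tiles}. It obeys the \emph{single-tile rule} if no server has shots on two different tiles.
\end{Definition}

Since $\D\E=\sum_i\D(:,i)\E(i,:)$, disjoint supports imply that
\begin{equation}\label{eq:rank}
\text{$\D\E$ vanishes outside the tiles, and has rank at most $\rho$ on a tile with $\rho$ shots.}
\end{equation}

\begin{remark}\label{rem:lossless}
The single-tile rule is automatic for $T=1$. For $T>1$, it is invoked at the end of~\cite[Appendix~C-B]{KE}, where it is regarded as forced by the constraints $\Delta,\Gamma$. It is not forced, and the next two examples show that (b) is false without it. It must therefore be read as a hypothesis of the original theorem. In both examples, every tile lies in one row or one column, so one shot reproduces $\F$ on it.
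\end{remark}

\begin{example}
Let $K=L=3$ and $\Delta=\Gamma=T=2$, which is case (i) with $\Ngrid=4$. With indices modulo $3$, give server $n$ the tiles $\{n\}\times\{n,n+1\}$ and $\{n+1\}\times\{n\}$. These six tiles partition $\F$, so three servers suffice.
\end{example}

\begin{example}
Let $K=12$, $L=5$, $\Delta=\Gamma=4$ and $T=2$, which is case (ii) with $\Ngrid=9$. Split the rows into triples $G_1,\dots,G_4$, indexed cyclically. Cut the rows of $G_g$ into the column tile $G_g\times\{g\}$ and the three row tiles $\{k\}\times([5]\setminus\{g\})$, $k\in G_g$. For each $g$, one server takes two row tiles of $G_g$, and another takes the third row tile together with the column tile of $G_{g+1}$. Each server involves at most four rows and four columns, so eight servers suffice. Transposing gives an example for case (iii).
\end{example}

\section{Lossy Distributed Computing of Linearly-Decomposable Functions}\label{sec:lossy}
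Now let the entries of $\F$ be i.i.d.\ from a fixed law with zero mean and unit variance, and let $N\to\infty$ with $T,\delta,\gamma,\kappa,R$ fixed. Put $\lambda=\Delta/\Gamma$, $r=(1-\sqrt\lambda)^2$ and $r_+=(1+\sqrt\lambda)^2$. The Marchenko--Pastur law $\mu$ has density $f(x)=\sqrt{(r_+-x)(x-r)}/(2\pi\lambda x)$ on $(r,r_+)$ and an atom of mass $\max(0,1-1/\lambda)$ at $0$. Its mean is $1$. Define $\beta$, $t\ge r$ and $\Phi$ by
\[
\beta=\frac{T\gamma N}{K},\qquad \mu([0,t])=1-\beta,\qquad \Phi=\int_r^t xf(x)\,dx,
\]
where we assume $\beta\le\min(1,1/\lambda)$ so that $t$ exists. We call supports \emph{fixed} if they do not depend on $\F$, and \emph{balanced} if all rectangles have the same dimensions.

\begin{Theorem}[{cf.~\cite[Theorem~2]{KE}}]\label{thm:lossy}
If $\Delta\mid K$ and $\Gamma\mid L$, there are schemes with fixed, disjoint, balanced supports for which $\epsilon\to\Phi$. Conversely, for any $\delta,\gamma$, schemes with fixed disjoint supports, balanced or not, satisfy $\liminf\epsilon\ge\Phi$.
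\end{Theorem}

\begin{Corollary}\label{cor:adaptive}
The converse also holds for disjoint supports that depend on $\F$, provided that the number of tiles is $o(N)$, uniformly in $\F$.
\end{Corollary}
\begin{proof}
Both statements are proved in Appendix~\ref{app:lossy}.
\end{proof}

\begin{remark}\label{rem:lossy}
The scheme in~\cite[Appendix~D-A]{KE} also takes $\Delta\mid K$ and $\Gamma\mid L$. The converse there treats each tile as an i.i.d.\ matrix whose sides are fixed fractions of $K$ and $L$~\cite[Lemma~16]{KE}, so that there are $O(1)$ tiles. Our statements cover that setting. The next two examples show that divisibility and the restriction on the supports cannot simply be omitted. We do not prove that overlapping supports achieve $\Phi$ when divisibility fails, a case which the proof in~\cite{KE} does not treat either.
\end{remark}

\begin{example}
Let $T=1$, $K=L$, $N=3K/2$ and $\delta=\gamma=2/3$, so that $\beta=1$ and $\Phi=0$. Consider fixed, disjoint, balanced supports. If a side of the tiles exceeds $K/2$, then every row, or every column, meets at most one tile, and $\epsilon\ge1/3$. Otherwise the scheme obeys $\delta=\gamma=1/2$, for which $\beta=3/4$, and the converse keeps $\epsilon$ away from $0$. Hence such supports do not attain $\Phi$.
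\end{example}

\begin{example}
Let $T=1$, $K=L=N$ and $\delta=\gamma=1/2$, so that $\Phi>0$. Let each entry be $0$ with probability $3/4$, and $\pm2$ with probability $1/8$ each. Give server $k$ the $1\times\Gamma$ tile formed by the $\Gamma$ entries of row $k$ that are largest in absolute value. These $N$ tiles are disjoint and balanced, and $\epsilon\to0$ by the law of large numbers.
\end{example}

\section{Discussion and Conclusions}\label{sec:disc}
Both converses come from inequalities for a single tile, summed over all tiles. This is why they need no analysis of how the tiles are arranged. The lossless proof uses only ranks and counting, so it holds over any field. It does not determine the exact number of servers outside the regimes of Theorem~\ref{thm:main}(b), nor, in general, when a server may work on several tiles.

\appendices

\section{Scheme for Lossless Reconstruction (Achievability Proof of Theorem~\ref{thm:main})}\label{app:scheme}
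Cut the rows into groups of $\Delta$ and the columns into groups of $\Gamma$, allowing one smaller last group in each direction. An $a\times b$ block of this grid is the sum of $\min(a,b)$ matrices of rank at most one, namely its rows or its columns. Make each of them a shot whose rectangle is the block, and assign these shots to $\ce{\min(a,b)/T}$ servers reserved for the block.\footnote{One can also make the nonzero entries fill the rectangles exactly. For a real block $\B$ with $a\le b$, use $\B=\mathbf U(\mathbf U^{-1}\B)$ with a generic $a\times a$ matrix $\mathbf U$. Since $\B$ has no zero column, neither factor has a zero entry. The case $a>b$ is symmetric.} The scheme is lossless and meets both conditions of Definition~\ref{def:disjoint}. Summing over the four block sizes gives \eqref{eq:grid}, so $\Nopt\le\Ngrid$.

\section{Proof of the Converse for Theorem~\ref{thm:main}}\label{app:converse}
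Consider a lossless scheme with disjoint supports and $N$ servers. Let tile $j$ have $a_j\le\Delta$ rows, $b_j\le\Gamma$ columns and $\rho_j$ shots. Every submatrix of $\F$ has full rank, and in particular no entry is zero. By \eqref{eq:rank}, the tiles therefore partition $[K]\times[L]$, and $\rho_j\ge\min(a_j,b_j)$.

\subsection{The General Bound, the Gap and the Capacity}
Comparing areas gives
\[
KL=\sum_ja_jb_j\le\max(\Delta,\Gamma)\sum_j\rho_j\le\max(\Delta,\Gamma)\,NT,
\]
which proves (a). Also $KL\le N\Delta\Gamma$, because the shots of one server cover at most $\Delta\Gamma$ entries. Put $x=K/\Delta$, $y=L/\Gamma$ and $z=\max\{1,\min(\Delta,\Gamma)/T\}$. The two bounds together say that $N\ge xyz$. The grid has $\ce x\ce y$ blocks with at most $\ce z$ servers each, so
\[
xyz\le\Nopt\le\Ngrid\le\ce x\ce y\ce z .
\]
Since $x,y,z\ge1$, the right side is less than $8xyz$, which proves (c). In both cases of (d), the numbers $x,y,z$ are integers. Hence $C=K/(xyz)=\Delta\Gamma/(Lz)$, which is the stated value.

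\subsection{Exact Optimality}
Now assume the single-tile rule, and let $n_j\ge1$ servers work on tile $j$. Then
\begin{equation}\label{eq:servers}
\sum_jn_j\le N,\qquad Tn_j\ge\min(a_j,b_j).
\end{equation}
The widths of the tiles meeting a given row add up to $L$. For any $u>0$, the corresponding numbers $\ce{b_j/u}$ thus add up to at least $\ce{L/u}$. Summing over the rows gives
\begin{equation}\label{eq:rows}
\sum_ja_j\ce{b_j/u}\ge K\ce{L/u}.
\end{equation}

\emph{Case (i).} Here $\Ngrid=pq$, where $p=\ce{K/\Delta}$ and $q=\ce{L/\Gamma}$. Taking $u=\Gamma$ in \eqref{eq:rows} gives $\sum_ja_j\ge Kq$, and symmetrically $\sum_jb_j\ge Lp$. From $(\Delta-a_j)(\Gamma-b_j)\ge0$ we have $\Delta\Gamma\ge\Gamma a_j+\Delta b_j-a_jb_j$. Summing over the tiles, of which there are at most $N$, we obtain
\begin{equation}\label{eq:tiles}
N\Delta\Gamma\ \ge\ \Gamma Kq+\Delta Lp-KL\ =\ pq\Delta\Gamma-(p\Delta-K)(q\Gamma-L)\ >\ (pq-1)\Delta\Gamma,
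\end{equation}
because $0\le p\Delta-K<\Delta$ and $0\le q\Gamma-L<\Gamma$. Hence $N\ge pq$.

\emph{Case (ii).} Every block of the grid has height $\Delta$, which is at least its width. In each row of blocks, all widths except possibly the last are multiples of $T$. Hence $\Ngrid=(K/\Delta)\ce{L/T}$. On the other hand, every tile of our scheme satisfies
\begin{equation}\label{eq:weight}
a_j\ce{b_j/T}\le\Delta n_j .
\end{equation}
Indeed, if $b_j\le a_j$, then $\ce{b_j/T}\le n_j$ by \eqref{eq:servers}, while $a_j\le\Delta$. Otherwise $a_j\le Tn_j$ by \eqref{eq:servers}, while $\ce{b_j/T}\le\Gamma/T\le\Delta/T$. Summing \eqref{eq:weight} and using \eqref{eq:rows} with $u=T$ gives $K\ce{L/T}\le\Delta N$, that is, $N\ge\Ngrid$.

Case (iii) is the transpose of case (ii). This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Proof of the Achievability and Converse of Theorem~\ref{thm:lossy}}\label{app:lossy}
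We use the same two classical results as~\cite{KE}.
\begin{itemize}
\item \emph{Eckart--Young}~\cite{EY}: $\min_{\rank\B\le\rho}\|\A-\B\|^2=\sum_{i>\rho}\sigma_i^2(\A)$.
\item \emph{Marchenko--Pastur}~\cite[Theorem~3.6]{BS}: Let $\mathbf G$ be the $\Delta\times\Gamma$ corner of an infinite i.i.d.\ array with zero mean and unit variance. As $\Delta,\Gamma\to\infty$ with $\Delta/\Gamma\to\lambda$, the empirical distribution $\mu_N$ of the eigenvalues $\xi_1\ge\dots\ge\xi_\Delta$ of $\mathbf G\mathbf G^\intercal/\Gamma$ converges weakly to $\mu$, almost surely.
\end{itemize}
Below, the entries of $\mathbf G$ have the same law as those of $\F$.

\subsection{Scheme Design and Error Analysis}
Give each of the $1/(\delta\gamma)$ grid blocks $\fl{N\delta\gamma}$ servers, and let them produce its best approximation of rank at most $\rho=T\fl{N\delta\gamma}$. Leftover servers send zeros on an arbitrary block. Then $\rho/\Delta\to\beta$. Since $\Ex\sum_i\xi_i=\Delta$, Eckart--Young gives
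\[
\epsilon=1-\Ex\,\frac1\Delta\sum_{i\le\rho}\xi_i .
\]
Fix $s>t$. As $\mu((s,\infty))<\beta$, almost surely the $\rho$ largest eigenvalues eventually include all those above $s$. By weak convergence, $\liminf\frac1\Delta\sum_{i\le\rho}\xi_i\ge\int_{(s,\infty)}x\,d\mu$, and the right side tends to $1-\Phi$ as $s\downarrow t$. Fatou's lemma now gives $\limsup\epsilon\le\Phi$.

\subsection{Converse and Proof of Optimality}
Let $\tau=t\Gamma$ and $\varphi(x)=\min(x,\tau)$, and define
\[
h(\A)=\sum_i\varphi(\sigma_i^2(\A))=\tr\varphi(\A\A^\intercal).
\]
Let $H(a,b)=\Ex\,h(\A)/(ab)$, where $\A$ is $a\times b$ with i.i.d.\ entries distributed as those of $\F$.

\begin{Lemma}\label{lem:mono}
$H(a,b)$ is nonincreasing in $a$ and in $b$.
\end{Lemma}
\begin{proof}
Since $h(\A)=h(\A^\intercal)$, it suffices to consider $a$. Let $\A$ be $a'\times b$ with $a'\ge a$, let $\A_0$ be its first $a$ rows, and put $\Y=\A\A^\intercal$. Let $\mathbf v_1,\dots,\mathbf v_a$ be an orthonormal eigenbasis of $\A_0\A_0^\intercal$, padded with zeros to length $a'$. Expanding each $\mathbf v_i$ in an eigenbasis of $\Y$ and using the concavity of $\varphi$, we get
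\[
h(\A_0)=\sum_{i\le a}\varphi(\mathbf v_i^\intercal\Y\mathbf v_i)\ge\sum_{i\le a}\mathbf v_i^\intercal\varphi(\Y)\mathbf v_i=\sum_{i\le a}\varphi(\Y)(i,i).
\]
Permuting the rows of $\A$ preserves its law and permutes the diagonal of $\varphi(\Y)$. Each diagonal entry therefore has mean $\Ex\,h(\A)/a'$, and so $\Ex\,h(\A_0)/a\ge\Ex\,h(\A)/a'$.
\end{proof}

Take a scheme with fixed disjoint supports, and regard each uncovered entry as a $1\times1$ tile with no shots. Let $\F_j$ be the $a_j\times b_j$ submatrix on tile $j$, which has $\rho_j$ shots. By \eqref{eq:rank} and Eckart--Young, the squared error on this tile is at least
\[
\sum_{i>\rho_j}\sigma_i^2(\F_j)\ge h(\F_j)-\tau\rho_j .
\]
By Lemma~\ref{lem:mono}, $\Ex\,h(\F_j)\ge a_jb_jH(\Delta,\Gamma)$. Summing over the tiles and dividing by $KL$ gives
\begin{equation}\label{eq:lossy}
\epsilon\ge H(\Delta,\Gamma)-\frac{\tau NT}{KL}=\Ex\int\min(x,t)\,d\mu_N-t\beta .
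\end{equation}
By bounded convergence, the right side tends to $(\Phi+t\beta)-t\beta=\Phi$. This proves Theorem~\ref{thm:lossy}.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:adaptive}}
We use the convex concentration inequality~\cite[Theorem~6.10]{BLM}: if $g$ is a convex $1$-Lipschitz function of independent variables in $[-c,c]$, then $\Pr(g>\Ex g+u)\le e^{-u^2/(8c^2)}$.

A \emph{pattern} $\pi$ is the list of tiles of a scheme together with their numbers of shots. With at most $J=o(N)$ tiles, there are at most $(2^{K+L}(NT+1))^J=e^{o(KL)}$ patterns. Let $g_\pi(\A)$ be the supremum of $\tr(\A^\intercal\B)$ over products $\B=\D\E$ with pattern $\pi$ and $\|\B\|\le1$. This function is convex and $1$-Lipschitz. Since such products are closed under scaling, the least squared error with pattern $\pi$ is $\|\A\|^2-g_\pi(\A)^2$. Thus \eqref{eq:lossy} gives $\Ex\,g_\pi(\F)^2\le(1-\Phi+o(1))KL$, uniformly in $\pi$.

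Given $\eta>0$, clip the entries of $\F$ to $[-c,c]$, with $c$ so large that the resulting $\F'$ satisfies $\Ex\|\F-\F'\|^2\le\eta^2KL$. By concentration and a union bound, with probability $1-o(1)$ every pattern satisfies
\[
g_\pi(\F')\le\Ex\,g_\pi(\F')+\eta\sqrt{KL}\le\big(\sqrt{1-\Phi}+2\eta+o(1)\big)\sqrt{KL}.
\]
We always have $g_\pi(\F')\le c\sqrt{KL}$, so the triangle inequality in $L^2$ gives
\[
\Big(\Ex\max_\pi g_\pi(\F)^2\Big)^{1/2}\le\big(\sqrt{1-\Phi}+3\eta+o(1)\big)\sqrt{KL}.
\]
Since $\epsilon\ge1-\Ex\max_\pi g_\pi(\F)^2/(KL)$ and $\eta$ is arbitrary, $\liminf\epsilon\ge\Phi$.\hfill$\square$

\end{document}
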